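# A short proof that character tables of high rank groups of Lie type are sparse

Claude

*Autonomous unpublished manuscript*

**Abstract.** Larsen and Miller proved that the proportion of non-zero entries in the character table of a finite simple group of Lie type tends to $0$ as the rank $r$ tends to infinity. We give a short proof that uses no representation theory of groups of Lie type. It rests on an elementary bound, valid in every finite group, for the number of non-zero entries in one column. The proof gives the rate $O(1/\log r)$, uniformly in the field.

## 1. Introduction

For a finite group $G$, let $k(G)$ be the number of conjugacy classes, and let $\Sigma(G)$ be the proportion of non-zero entries in the character table.

**Theorem 1.** *There is an absolute constant $C$ such that $\Sigma(G)\le C/\log r$ for every finite simple group $G$ of Lie type of rank $r\ge2$. In particular, $\Sigma(G_i)\to0$ for every sequence of such groups whose ranks tend to infinity.*

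Here $r$ is the rank of the underlying algebraic group. The twisted rank is at most $r$, so the theorem also holds with that convention.

**Previous work.** The limit statement is the main theorem of Larsen and Miller [LM], which builds on work of Gallagher, Larsen and Miller [GLM] on $\mathrm{GL}_n(q)$. Their proof shows that most entries are divisible by a large Zsigmondy prime. This requires control of the degrees of most irreducible characters, which they obtain from Lusztig's Jordan decomposition and the classification of unipotent characters.

Nam and Puskás [NP] prove an analogue for certain untwisted reductive groups by Deligne–Lusztig theory. They assume, among other things, that the field size $q$ satisfies $q/r\to\infty$. To my knowledge, [LM] contains the only previous proof of the full statement.

**What is new.** We replace all information about the characters of $G$ by the following general inequality.

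**Theorem 2.** *Let $G$ be a finite group, $N$ a positive multiple of $|G|$, and $f$ an integer prime to $N$. Suppose that $g\in G$ is conjugate to $g^f$. For an integer $m\ge1$, put*
$$D=\gcd\Big(N,\ \prod_{i=1}^m(f^i-1)\Big),\qquad \Gamma=\{j\in(\mathbb Z/N\mathbb Z)^\times : j\equiv1 \bmod D\}.$$
*Let $h$ be the number of conjugacy classes that meet $\{g^j:j\in\Gamma\}$. Then*
$$\#\{\chi\in\operatorname{Irr}(G):\chi(g)\ne0\}\le\Big(\frac4m+\frac1h\Big)|C_G(g)|.$$

In a classical group, $f$ comes from the Frobenius map. Two first-moment estimates then show that, for most classes, $|C_G(g)|$ is not much larger than $k(G)$, while $m$ and $h$ can both be taken large.

The proof needs no Deligne–Lusztig theory, character degrees, Zsigmondy primes or theorems on the factorization of random polynomials. It quotes only the classical description of conjugacy classes and estimates for their number, stated in §3. Inputs of both kinds are also used in [LM]. The explicit rate is a by-product, and I have not tried to optimize it.

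**Credit for ideas.** Averaging over Galois conjugates goes back to Burnside. Gallagher [Ga] used it to obtain the bound $|C_G(g)|$ that Theorem 2 refines. Identity (2) below is a variant of identities of Cassels [Ca, §3], whose work was applied to character tables by Miller [Mi]. The fact that most classes have small centralizers is also a step in [LM], and we prove it afresh.

All implied constants are absolute, and $A\ll B$ means $A=O(B)$. For a prime $\ell$, we write $N=N_\ell N_{\ell'}$, where $N_\ell$ is the $\ell$-part of $N$.

## 2. Proof of Theorem 2

Let $\mu_N$ be the group of complex $N$th roots of unity. For $j\in(\mathbb Z/N\mathbb Z)^\times$, let $\sigma_j$ be the automorphism of $\mathbb Q(\mu_N)$ that raises them to the $j$th power. For $\alpha\in\mathbb Q(\mu_N)$, let $M(\alpha)$ be the mean over all $j$ of $\sigma_j(\alpha\bar\alpha)=|\sigma_j\alpha|^2$. The inequality of arithmetic and geometric means gives
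$$M(\alpha)\ge1\quad\text{for every non-zero algebraic integer }\alpha. \tag{1}$$

**Lemma 3.** *In the setting of Theorem 2, let $\chi\in\operatorname{Irr}(G)$ and $\alpha=\chi(g)$. If $\alpha\notin\mathbb Q(\mu_D)$, then $M(\alpha)\ge m/4$.*

*Proof.* The field $\mathbb Q(\mu_D)$ is the intersection of the fields $F_\ell=\mathbb Q(\mu_{D_\ell N_{\ell'}})$ over the primes $\ell\mid N$. Choose $\ell$ with $\alpha\notin F_\ell$, and put $W=\mu_{N_\ell}$.

Consider the eigenvalues of $g$ in a representation affording $\chi$. For $\zeta\in W$, let $a_\zeta$ be the sum of the $\ell'$-parts of the eigenvalues whose $\ell$-part is $\zeta$. The multiset of eigenvalues is stable under taking $f$th powers, since $g$ is conjugate to $g^f$. Hence
$$\alpha=\sum_{\zeta\in W}a_\zeta\,\zeta,\qquad a_{\zeta^f}=\sigma_f(a_\zeta).$$
Form a graph on $W$ by joining $\zeta$ and $\eta$ when $\zeta^\ell=\eta^\ell$ and $a_\zeta\ne a_\eta$. Then $\zeta\mapsto\zeta^f$ is an automorphism of this graph.

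The $\sigma_j$ with $j\equiv1 \bmod N_{\ell'}$ fix every $a_\zeta$. Under them, an element of $W$ has mean $1$, $-1/(\ell-1)$ or $0$ according as its order is $1$, $\ell$ or larger. So the mean of $\alpha\bar\alpha$ under them is
$$\sum_\zeta|a_\zeta|^2-\frac1{\ell-1}\sum_{\zeta^\ell=\eta^\ell,\ \zeta\ne\eta}a_\zeta\bar a_\eta=\frac1{2(\ell-1)}\sum_{\zeta^\ell=\eta^\ell}|a_\zeta-a_\eta|^2,$$
where the pairs $(\zeta,\eta)$ are ordered. Averaging over the whole Galois group and using (1), we get
$$M(\alpha)=\frac1{2(\ell-1)}\sum_{\zeta^\ell=\eta^\ell}M(a_\zeta-a_\eta)\ \ge\ \frac1{2(\ell-1)}\sum_{\zeta\in W}\deg\zeta. \tag{2}$$

Some edge has both ends outside $\mu_D$. Otherwise $a_\zeta$ would be constant on $Y\setminus\mu_D$ for each coset $Y$ of $\mu_\ell$ in $W$. The set $Y\setminus\mu_D$ is $\emptyset$, $Y$ or $\mu_\ell\setminus\{1\}$, so its elements sum to $0$ or $-1$. This would give $\alpha\in F_\ell$.

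Let $\{\zeta,\eta\}$ be such an edge. Each of the $\ell$ elements of $\zeta\mu_\ell$ is adjacent to $\zeta$ or to $\eta$, so we may assume $\deg\zeta\ge\ell/2$. Since $\zeta^D\neq1$, we have $\zeta^{f^i}\ne\zeta$ for $1\le i\le m$. The orbit of $\zeta$ under the graph automorphism therefore contains more than $m$ vertices, all of degree at least $\ell/2$. Now (2) gives $M(\alpha)\ge m/4$. ∎

*Proof of Theorem 2.* Choose representatives $g_1,\dots,g_h$ of the $h$ classes from $\{g^j:j\in\Gamma\}$. They all have centralizer $C_G(g)$. Put $\beta_\chi=\frac1h\sum_i\chi(g_i)$. Column orthogonality, averaged over the Galois group, gives
$$\sum_\chi M(\chi(g))=|C_G(g)|,\qquad \sum_\chi M(\beta_\chi)=\frac{|C_G(g)|}h.$$
By the first identity and Lemma 3, at most $4|C_G(g)|/m$ characters have $\chi(g)\notin\mathbb Q(\mu_D)$.

If $\chi(g)\in\mathbb Q(\mu_D)$, then $\chi(g^j)=\sigma_j\chi(g)=\chi(g)$ for all $j\in\Gamma$, so $\beta_\chi=\chi(g)$. By the second identity and (1), at most $|C_G(g)|/h$ of these characters have $\chi(g)\ne0$. ∎

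## 3. Standard facts about classical groups

In proving Theorem 1 we may assume that $r$ is large. Then $G=S/Z$, where $S$ is one of the groups below and $Z$ is its subgroup of scalars. The group $I$ is the full isometry group of the natural $n$-dimensional module $V$, and $R$ is the rank of $I$. We write $\mathrm{GL}^+=\mathrm{GL}$ and $\mathrm{GL}^-=\mathrm{GU}$, and likewise for $\mathrm{SL}$.

| type | $S$ | $I$ | $r$ | $R$ |
|---|---|---|---|---|
| A | $\mathrm{SL}^\epsilon_n(q)$, $\epsilon=\pm1$ | $\mathrm{GL}^\epsilon_n(q)$ | $n-1$ | $n$ |
| B ($nq$ odd) | $\Omega_n(q)$ | $\mathrm O_n(q)$ | $(n-1)/2$ | $r$ |
| C | $\mathrm{Sp}_n(q)$ | $\mathrm{Sp}_n(q)$ | $n/2$ | $r$ |
| D | $\Omega^\pm_n(q)$ | $\mathrm O^\pm_n(q)$ | $n/2$ | $r$ |

Let $p$ be the characteristic, and put $e=[I:S]$ and $z=|Z|\le n$. In type A we have $e=q-\epsilon$. In the other types $ez\le8$.

**Components.** By an *orbit* we mean an orbit on $\overline{\mathbb F}_q^\times$ of the map $\xi\mapsto\xi^{\epsilon q}$ in type A, and of the group generated by $\xi\mapsto\xi^q$ and $\xi\mapsto\xi^{-1}$ in the other types. Outside type A, we call the orbits $\{1\}$ and $\{-1\}$ *special*.

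Let $g\in I$. Grouping its generalized eigenspaces by orbits splits $(V,g)$ into a direct sum of pairs $B=(U,x)$, and the sum is orthogonal if $V$ carries a form. We call these pairs the *components* of $g$, and regard them up to form-preserving isomorphism. They determine the $I$-class of $g$, and
$$C_I(g)=\prod_B\operatorname{Aut}(B).$$

The *rank* $d(B)$ is $\dim U$ in type A, and $\lfloor\frac12\dim U\rfloor$ otherwise. For $g\in S$, the ranks of the components add up to $R$. Indeed, outside type A only the component with eigenvalue $1$ can have odd dimension, because $\det g=1$.

We quote four facts.

**(F1) Non-special components** (Wall [Wa]; see also [DLO, §1.2]). A non-special orbit has $b$ elements in type A, and $2b$ elements otherwise, for some $b\ge1$. These elements have order dividing $q^b+1$ or $q^b-1$. A component with this orbit is determined by its Jordan form over $\overline{\mathbb F}_q$. The Jordan form is given by one partition, of an integer $a\ge1$, which is the same for all the eigenvalues. The component has rank $ab$. If $a=1$, then $|\operatorname{Aut}(B)|=q^b\pm1$.

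We call a component *simple* if it is non-special and $a=1$.

**(F2) Special components** ([GLO, §§2–3]; see also [DLO, §1.2]). A special component is $\pm1$ times a unipotent isometry. For each $q$ and each kind of form (alternating or quadratic), every unipotent isometry is an orthogonal sum of members of a standard list. This list has at most four members in each dimension.

**(F3) Class numbers** ([FG, Theorem 1.1 and §3]). In every dimension, $k(I)\ll q^R$ and $k(\mathrm{SL}_n^\epsilon(q))\ll q^{n-1}$. The simply connected group of rank $r$ has at least $q^r$ classes. Since $S$ is its quotient by a central subgroup of order at most $2$, it follows that
$$z\,k(G)\ge k(S)\ge q^r/2. \tag{3}$$

**(F4) Macdonald's formula** ([Ma]; see also [FG, §§3.2–3.3]). In type A,
$$ez\,k(G)=\sum\varphi_1(d_1)\,\varphi_2(d_2)\,k\big(\mathrm{GL}^\epsilon_{n/(d_1d_2)}(q)\big).$$
The sum is over pairs of divisors $d_1,d_2$ of $e$ with $d_1d_2\mid n$, and $\varphi_i(d)=d^i\prod_{\ell\mid d}(1-\ell^{-i})$, the product being over primes. Separating the term $d_1=d_2=1$ and using (F3), we get
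$$ez\,k(G)=k(I)+O(n^4q^{n/2}). \tag{4}$$

## 4. Two first-moment estimates

Let $\mathcal C$ be the set of $I$-classes contained in $S$. Let $\nu(B)$ be the number of these classes that have $B$ as a component.

In type A, in every dimension,
$$\text{no coset of $S$ in $I$ contains more $I$-classes than $S$ does.} \tag{5}$$
To see this, let $\pi(g)=|C_I(g)|$ be the permutation character of the conjugation action. The number of classes in $xS$ is
$$\frac1{|I|}\sum_{g\in xS}\pi(g)=\frac1e\sum_{\lambda\in\operatorname{Irr}(I/S)}\langle\pi,\lambda\rangle\,\lambda(x).$$
Since $\langle\pi,\lambda\rangle\ge0$, this is largest when $x=1$.

**Lemma 4.** *Let $0\le d\le R$.*

*(a) There are at most $2q^d/d$ simple components of rank $d\geq 1$, and $O(q^{2d/3})$ non-simple components of rank $d$.*

*(b) If $B$ has rank $d$, then $\nu(B)\ll q^{r-\min(d,r)}\le q^{r-5d/6}$.*

*Proof.* (a) By (F1), there are at most $2q^b/b$ non-special orbits with a given $b$. This bounds the number of simple components.

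The product $\prod_{i\ge1}(1-X^i)^{-4}=\sum_j c_jX^j$ converges for $|X|<1$, so $c_j$ grows more slowly than any exponential. By (F2), there are at most $2(c_{2d}+c_{2d+1})$ special components of rank $d$. The remaining non-simple components have $b\le d/2$, and the number of partitions of $a\le d$ is at most $c_d$. So there are at most $2d\,c_d\,q^{d/2}$ of them. Both bounds are $O(q^{2d/3})$.

(b) A class with component $B=(U,x)$ is determined by the class of its restriction to the sum of the other components. Outside type A, that sum is $U^\perp$. Its isometry type is determined by $B$, by Witt's theorem, and its isometry group has rank at most $r-d$. So (F3) applies.

In type A with $d<n$, the restriction is a class of $\mathrm{GL}^\epsilon_{n-d}(q)$ with prescribed determinant. By (5) and (F3), there are $O(q^{n-d-1})=O(q^{r-d})$ such classes. If $d=n$, then $\nu(B)\le1$.

Finally, $\min(d,r)\ge5d/6$ because $d\le r+1$ and $r\ge5$. ∎

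**Proposition 5.**

*(a) For $K>1$, the number of classes $g^I\in\mathcal C$ with $|C_I(g)|>Kq^R$ is $O(q^r/\log K)$.*

*(b) Let $\Xi\subset\overline{\mathbb F}_q^\times$ have at most $q^L$ elements, where $1\le L\le r$. The number of classes in $\mathcal C$ with all their eigenvalues in $\Xi$ is $O(q^rL/r)$.*

*Proof.* Give each component a weight $w(B)\ge0$. By Markov's inequality, the number of classes in $\mathcal C$ whose components have total weight at least $T$ is at most
$$T^{-1}\sum_Bw(B)\,\nu(B).$$
Both weights used below satisfy $w(B)\ll1+d^2\log q$, where $d=d(B)$. By Lemma 4, the non-simple components therefore contribute
$$\ll q^r\sum_{d\ge0}(1+d^2\log q)\,q^{-d/6}\ll q^r$$
to the sum over $B$. It remains to treat the simple components.

(a) Take $w(B)=\max\{0,\log(|\operatorname{Aut}(B)|/q^d)\}$. The trivial bound $|\operatorname{Aut}(B)|\le2q^{9d^2}$ gives the required estimate for $w$. A class with $|C_I(g)|>Kq^R$ has total weight at least $T=\log K$.

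A simple component has weight at most $\log(1+q^{-d})\le q^{-d}$. By Lemma 4, the simple components contribute $\ll\sum_{d\ge1}q^{r-5d/6}\ll q^r$.

(b) Take $w(B)=d$ if all eigenvalues of $B$ lie in $\Xi$, and $w(B)=0$ otherwise. The classes in question have total weight $T=R\ge r$.

The simple components of rank $d$ have pairwise disjoint sets of at least $d$ eigenvalues. So their weights add up to at most $\min(2q^d,q^L)$. By Lemma 4(b), the simple components contribute
$$\ll q^r\Big(\sum_{1\le d\le L}2+\sum_{L<d\le r}q^{L-d}+q^{L-r}\Big)\ll q^rL,$$
where the last term in the bracket accounts for $d=r+1$. ∎

## 5. Proof of Theorem 1

Choose a conjugacy class of $G$ uniformly at random, and then choose $g$ uniformly from its preimage in $S$. Let $\bar g$ be the image of $g$ in $G$. Then $\Sigma(G)$ is the expected proportion of $\chi\in\operatorname{Irr}(G)$ with $\chi(\bar g)\ne0$.

**Step 1: passing from $I$ to $G$.** Put $t(g)=|g^I|/|\bar g^G|$. This is the number of $S$-classes in $g^I$, multiplied by the size of the fibres of $g^S\to\bar g^G$. So $t(g)$ is an integer between $1$ and $ez$, and it depends only on $g^I$. Directly from the definitions,
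$$|C_G(\bar g)|=\frac{t(g)\,|C_I(g)|}{ez},\qquad \mathbf P(g\in c)=\frac{t(c)}{z\,k(G)}\quad\text{for }c\in\mathcal C. \tag{6}$$

Outside type A we always have $t(g)\le8$. In type A, (5) gives $|\mathcal C|\ge k(I)/e$. Hence, by (6) and (4),
$$\sum_{c:\ t(c)\ge2}t(c)\le2\sum_{c\in\mathcal C}(t(c)-1)=2\big(z\,k(G)-|\mathcal C|\big)\ll n^4q^{n/2}.$$
Together with (3), this gives $\mathbf P(t(g)>8)\ll n^4q^{1-n/2}\ll1/r$.

In all types, (3) and (6) also show that each class $c$ with $t(c)\le8$ has probability at most $16q^{-r}$.

**Step 2: typical elements.** Put
$$m=\lceil r^{1/4}\rceil,\qquad q_1=q^{2\cdot8!},\qquad Q=\prod_{i=1}^m(q_1^i-1),$$
$$\Xi=\{\xi\in\overline{\mathbb F}_q^\times:\varphi(\operatorname{ord}(\xi^Q))\le n^3\},$$
where $\varphi$ is Euler's function. Since $\varphi(v)\ge\sqrt{v/2}$, at most $2n^6$ integers $v$ satisfy $\varphi(v)\le n^3$. Each of them is the order of at most $n^3$ roots of unity. Hence $|\Xi|\le2n^9Q\le q^{O(\sqrt r)}$.

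By Step 1 and Proposition 5, with probability $1-O(1/\log r)$ the element $g$ has all three of the following properties:

1. $t(g)\le8$;
2. $|C_I(g)|\le r^{1/8}q^R$;
3. $g$ has an eigenvalue $\xi\notin\Xi$.

Fix such a $g$. We have $q^R/e\le2q^r$, so (3) and (6) give
$$|C_G(\bar g)|\le32\,r^{1/8}\,k(G). \tag{7}$$

**Step 3: the exponent $f$.** Let $N=|I|$, and choose $f_0$ with
$$f_0\equiv q^2 \pmod{N_{p'}},\qquad f_0\equiv1 \pmod{N_p}.$$
If $g=su$ is the Jordan decomposition, then $g^{f_0}=s^{q^2}u$. This agrees with $g$ on the special components, and it has the same Jordan form as $g$ on each of the others. By (F1), $g^{f_0}\in g^I$.

So the $f_0$th power map permutes the $S$-classes in $g^I$. There are at most $8$ of them, by property 1. With $f=f_0^{8!}$, it follows that $\bar g$ is conjugate to $\bar g^f$ in $G$. Let $D$, $\Gamma$ and $h$ be as in Theorem 2, for $\bar g$ and these values of $N$, $f$ and $m$.

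**Step 4: $h$ is large.** Let $v$ be the order of $\xi$. Since $v\mid N_{p'}$ and $f\equiv q_1 \pmod{N_{p'}}$, we have $\gcd(v,D)=\gcd(v,Q)$. By the Chinese remainder theorem, $\Gamma$ maps onto the group of units modulo $v$ that are congruent to $1$ modulo this gcd. The number of distinct elements $\xi^j$ with $j\in\Gamma$ is therefore
$$\frac{\varphi(v)}{\varphi(\gcd(v,Q))}\ \ge\ \varphi\Big(\frac v{\gcd(v,Q)}\Big)=\varphi(\operatorname{ord}(\xi^Q))>n^3.$$
Each $\xi^j$ is an eigenvalue of $g^j$. The elements of $S$ lying over a single class of $G$ have at most $nz\le n^2$ eigenvalues in all. Hence $h>n$.

**Conclusion.** By Theorem 2 and (7), the proportion of $\chi\in\operatorname{Irr}(G)$ with $\chi(\bar g)\ne0$ is at most
$$32\,r^{1/8}\Big(\frac4m+\frac1n\Big)\ll r^{-1/8}.$$
This holds with probability $1-O(1/\log r)$. Therefore
$$\Sigma(G)\ll r^{-1/8}+\frac1{\log r}\ll\frac1{\log r}.\qquad∎$$
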